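\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\MM{{\mathfrak M}}
\def\dd{{\mathsf d}}
\def\rr{{\mathsf r}}

\begin{document}

\title{Powers of sums of ideals in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symbolic power, sum of ideals, depth, Castelnuovo-Mumford regularity, Tor-vanishing, conormal module, Golod ring}
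\subjclass[2020]{Primary 13C15, 13D02; Secondary 13A35, 13D07}

\begin{abstract}
Let $I$ and $J$ be homogeneous ideals in polynomial rings over a field $k$ in disjoint sets of variables. Formulas for the depth and the regularity of $(I+J)^{(n)}$ and $(I+J)^n$ are known if $\chara(k)=0$ or if $I$ and $J$ are monomial ideals, and they were expected to hold in general. We show that they fail in every positive characteristic, by arbitrarily large amounts, for both symbolic and ordinary powers. We replace them by formulas that hold over every field and give all graded Betti numbers. As a by-product, powers of a homogeneous ideal need not be Golod in positive characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be an ideal in a Noetherian ring. Its \emph{$n$-th symbolic power} $Q^{(n)}$ consists of the elements that belong to $Q^n$ after localization at each minimal prime of $Q$. This paper is about the depth and the Castelnuovo-Mumford regularity of symbolic and ordinary powers of a sum of ideals in disjoint sets of variables.

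Let $A$ and $B$ be standard graded polynomial rings over a field $k$, and put $R=A\otimes_kB$. By a \emph{filtration} in $A$ we mean a chain $A=I_0\supsetneq I_1\supseteq I_2\supseteq\cdots$ of nonzero homogeneous ideals. Two filtrations $\{I_i\}$ in $A$ and $\{J_j\}$ in $B$ have the \emph{binomial sums}
$$Q_n=\sum_{i+j=n}I_iJ_j\subseteq R.$$
For the ordinary powers of two ideals $I$ and $J$ we get $Q_n=(I+J)^n$. For their symbolic powers we get $Q_n=(I+J)^{(n)}$, by a theorem of H\`a, Nguyen, Trung and Trung \cite[Theorem 3.4]{HNTT}. Put
\begin{align*}
\dd_n&=\min\{\depth A/I_i+\depth B/J_j+n+1-i-j\},\\
\rr_n&=\max\{\reg A/I_i+\reg B/J_j+n+1-i-j\},
\end{align*}
where $i,j\ge1$ and $i+j\in\{n,n+1\}$. By \cite[Theorem 4.2]{HNTT}, which extends \cite[Theorem 2.4]{HTT},
\begin{equation}\label{bounds}
\depth R/Q_n\ge\dd_n,\qquad \reg R/Q_n\le\rr_n.
\end{equation}

Suppose that $\chara(k)=0$ or that $I$ and $J$ are monomial ideals. Then both inequalities are equalities. This is due to Nguyen and Vu \cite[Theorem 1.1]{NgV} for ordinary powers, and it is the main result of \cite[Theorems 5.6 and 5.11]{HNTT} for symbolic powers. It was extended to saturated powers, under the same hypothesis, in \cite{HJKN}. The proofs use that the filtrations are \emph{Tor-vanishing}, that is, all maps $\Tor^A(k,I_{i+1})\to\Tor^A(k,I_i)$ are zero. In positive characteristic this can fail for symbolic powers \cite[Example 5.8]{HNTT}, and in characteristic $2$ it is known to fail for ordinary powers \cite{DNS}. Nevertheless, both \cite{NgV} and \cite{HNTT} state the expectation that the equalities hold in every characteristic. Our main result disproves it.
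\medskip

\noindent{\bf Theorem \ref{main}.}
{\em Let $k$ be any field of positive characteristic, and let $n\ge2$ and $N\ge1$. There are unmixed homogeneous ideals $I$ and $J$ whose symbolic powers satisfy
$$\depth R/(I+J)^{(m)}\ge\dd_m+N,\qquad \reg R/(I+J)^{(m)}\le\rr_m-N$$
for all $2\le m\le n$. There are also homogeneous ideals whose ordinary powers satisfy the corresponding inequalities.}
\medskip

The finite range of exponents cannot be replaced by all $m\ge2$, because the depth bound is always attained infinitely often (Corollary \ref{often}).

The correct formulas involve the maps $\Tor^A(k,A/I_n)\to\cdots\to\Tor^A(k,A/I_1)$. This sequence splits into one-dimensional pieces called \emph{bars}. Each bar lives on an interval $[a,b]$ of indices and has a depth and a regularity, as explained in Section \ref{sect_betti}. A pair of bars $\alpha=[a,b]$ of $\{I_i\}$ and $\beta=[c,d]$ of $\{J_j\}$ is said to have
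\begin{equation}\label{types}
\begin{array}{ll}
\text{\emph{type} }0&\text{if }\ a+c-1\le n<\min\{a+d,b+c\},\\[2pt]
\text{\emph{type} }1&\text{if }\ \max\{a+d,b+c\}\le n\le b+d.
\end{array}
\end{equation}

\noindent{\bf Theorem \ref{betti}.}
{\em Over any field and for any two filtrations,
$$\depth R/Q_n=\min\{\depth\alpha+\depth\beta+\varepsilon\},\qquad
\reg R/Q_n=\max\{\reg\alpha+\reg\beta+\varepsilon\},$$
where $\varepsilon\in\{0,1\}$ and $(\alpha,\beta)$ runs over the pairs of type $\varepsilon$.}
\medskip

In fact these pairs index a basis of $\Tor^R(k,R/Q_n)$. The theorem is an algebraic form of the K\"unneth formula of persistent homology (see \cite[Theorem 5.12]{GP}), for which we give a direct proof. It yields simple formulas when only one of the two ideals is monomial. It also shows that \eqref{bounds} is sharp whenever $\chara(k)$ exceeds an explicit bound.

To prove Theorem \ref{main} we construct ideals $J$ for which $B/J^{(2)}$ has depth one although $J/J^{(2)}$ is Cohen-Macaulay of large dimension, and similar ideals for ordinary powers. As in the examples of Eisenbud and Mazur \cite{EM}, we exploit the fact that derivations kill $p$-th powers. The main difficulty is to control the last syzygies of an ideal and not only its generators. We do this with the superimposed codes of Kautz and Singleton \cite{KS}. The construction also shows that in positive characteristic the equality $\Ass B/J^n=\Ass J^{n-1}/J^n$ of \cite[Question 3.1]{NT} can fail, and so can the theorem of Herzog and Huneke \cite{HH} that powers of ideals are Golod.

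Section \ref{sect_betti} contains the formulas that are valid over every field. Section \ref{sect_codes} prepares the combinatorial tools. Sections \ref{sect_symbolic} and \ref{sect_ordinary} give the constructions for symbolic and ordinary powers, and Section \ref{sect_failure} deduces Theorem \ref{main}. Standard facts on depth, regularity and local cohomology can be found in \cite{BH}. We set $\depth0=\infty$ and $\reg0=-\infty$.

\section{Betti numbers of binomial sums}\label{sect_betti}

In this section $k$ is an arbitrary field, $\{I_i\}$ and $\{J_j\}$ are filtrations in $A$ and $B$, and $n\ge1$. Our goal is to compute $\Tor^R(k,R/Q_n)$. We start from two descriptions of $R/Q_n$.

\begin{lemma}\label{sequence}
Put $R_{i,j}=(A/I_i)\otimes_k(B/J_j)$ for $i,j\ge1$.
\begin{enumerate}[\quad\rm(i)]
\item There is an exact sequence
$$0\to R/Q_n\to\bigoplus_{i+j=n+1}R_{i,j}\xrightarrow{\ \Phi\ }\bigoplus_{i+j=n}R_{i,j}\to0,$$
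where the $(i,j)$-component of $\Phi(z)$ is the residue class of $z_{i+1,j}-z_{i,j+1}$.
\item The module $R/Q_n$ has a filtration with factors $(A/I_i)\otimes_k(J_{n-i}/J_{n-i+1})$, $1\le i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $k$-basis of $A$ that contains bases of $I_1,\dots,I_n$. Define the order of a basis element as the largest $i\le n$ such that it lies in $I_i$. Do the same in $B$. Let $f$ and $g$ be basis elements of orders $s$ and $t$. Then $Q_n$ is spanned by the elements $f\otimes g$ with $s+t\ge n$, and $f\otimes g$ is nonzero in $R_{i,j}$ exactly when $i>s$ and $j>t$. So the sequence in (i) is the direct sum, over the pairs with $s+t<n$, of the exact sequences $0\to k\to k^{n-s-t}\to k^{n-s-t-1}\to0$ given by the diagonal and by successive differences.

The same bases show that $(J_{n-i}+Q_n)/(J_{n-i+1}+Q_n)$ is the factor in (ii).
\end{proof}

A finite sequence of linear maps between finite-dimensional vector spaces is a direct sum of sequences of the form $0\to k=\cdots=k\to0$. The multiplicities of the summands are determined by the ranks of the composite maps. Apply this to
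$$\Tor_l^A(k,A/I_n)_e\to\cdots\to\Tor_l^A(k,A/I_1)_e$$
for all $l$ and $e$. We call the summands the \emph{bars} of $\{I_i\}$. We write $\alpha=[a,b]$ for a bar that is nonzero exactly at the indices $a\le i\le b$, and we denote its two degrees by $l(\alpha)$ and $e(\alpha)$. Put
$$\depth\alpha=\dim A-l(\alpha),\qquad\reg\alpha=e(\alpha)-l(\alpha).$$
Then $\depth A/I_i$ is the least depth, and $\reg A/I_i$ the greatest regularity, of a bar containing $i$. Since $I_i\ne0$, both are attained by bars with $l(\alpha)>0$. If the filtration is Tor-vanishing, every bar with $l(\alpha)>0$ has the form $[i,i]$.

\begin{theorem}\label{betti}
The dimension of $\Tor^R_l(k,R/Q_n)_e$ is the number of pairs of bars $(\alpha,\beta)$ of type $\varepsilon\in\{0,1\}$, in the sense of \eqref{types}, with $l(\alpha)+l(\beta)-\varepsilon=l$ and $e(\alpha)+e(\beta)=e$. In particular, with $(\alpha,\beta)$ running over the pairs of type $\varepsilon\in\{0,1\}$,
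\begin{enumerate}[\quad\rm(i)]
\item $\depth R/Q_n=\min\{\depth\alpha+\depth\beta+\varepsilon\}$,
\item $\reg R/Q_n=\max\{\reg\alpha+\reg\beta+\varepsilon\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi_l=\Tor_l^R(k,\Phi)$. Lemma \ref{sequence}(i) gives exact sequences
$$0\to\operatorname{coker}\Phi_{l+1}\to\Tor_l^R(k,R/Q_n)\to\ker\Phi_l\to0.$$
We have natural isomorphisms $\Tor^R(k,R_{i,j})\cong\Tor^A(k,A/I_i)\otimes_k\Tor^B(k,B/J_j)$. Hence $\bigoplus_l\Phi_l$ is a direct sum of maps $k^{\nu(n+1)}\to k^{\nu(n)}$, one for each pair $\alpha=[a,b]$, $\beta=[c,d]$. Here $\nu(m)$ is the number of lattice points of $[a,b]\times[c,d]$ on the line $i+j=m$.

The points of this rectangle on the two lines form a segment of the path
$$(1,n),\ (1,n-1),\ (2,n-1),\ (2,n-2),\ \dots,\ (n,1).$$
The map sends each point with $i+j=n+1$ to a signed sum of its neighbours in the segment, so it has maximal rank. Finally, $\nu(n+1)-\nu(n)$ equals $1$ for a pair of type $0$, equals $-1$ for a pair of type $1$, and is zero otherwise. Thus each pair of type $0$ contributes one dimension to the kernel, and each pair of type $1$ contributes one dimension to the cokernel.
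\end{proof}

The next result gives exact formulas for the ordinary and symbolic powers of $I+J$ when $I$ is monomial and $J$ is arbitrary, since the powers of a monomial ideal are Tor-vanishing \cite{NgV,HNTT}.

\begin{corollary}\label{onesided}
We have
\begin{enumerate}[\quad\rm(i)]
\item $\displaystyle\depth R/Q_n\ge\min_{1\le i\le n}\{\depth A/I_i+\depth J_{n-i}/J_{n-i+1}\}$,
\item $\displaystyle\reg R/Q_n\le\max_{1\le i\le n}\{\reg A/I_i+\reg J_{n-i}/J_{n-i+1}\}$.
\end{enumerate}
Both are equalities if $\{I_i\}$ is Tor-vanishing.
\end{corollary}

\begin{proof}
The inequalities follow from Lemma \ref{sequence}(ii). A pair $\alpha=[i,i]$, $\beta=[c,d]$ has type $0$ if and only if $c=n-i+1$, and type $1$ if and only if $d=n-i$. These bars $\beta$ give bases of the kernel and the cokernel, respectively, of
$$\Tor^B(k,B/J_{n-i+1})\to\Tor^B(k,B/J_{n-i}).$$
By the long exact sequence of Tor, the least value of $\depth\beta+\varepsilon$ among them is $\depth J_{n-i}/J_{n-i+1}$, and the greatest value of $\reg\beta+\varepsilon$ is $\reg J_{n-i}/J_{n-i+1}$. If $\{I_i\}$ is Tor-vanishing, the depth and the regularity of $A/I_i$ are attained by bars of the form $[i,i]$. So Theorem \ref{betti} gives the reverse inequalities.
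\end{proof}

In the two remaining corollaries the filtrations consist of ordinary or symbolic powers. The first one refines the differential criterion of Ahangari Maleki \cite{AM}.

\begin{corollary}\label{largep}
Let $\chara(k)=p>0$. Suppose that for every $i\le n$ the depths of $A/I_i$ and $B/J_i$ are attained by bars whose degree $e$ is prime to $p$. Then $\depth R/Q_n=\dd_n$. The analogous statement holds for the regularity. In particular, both inequalities in \eqref{bounds} are equalities if $p>\reg A/I_i+\dim A$ and $p>\reg B/J_i+\dim B$ for all $i\le n$.
\end{corollary}

\begin{proof}
Derivations extend to localizations, so they map $I_{i+1}$ into $I_i$. View the Koszul complex of $A$ as the complex of differential forms, with the contraction $\iota$ along the Euler field as differential. On forms of total degree $e$ we have $d\iota+\iota d=e$. If $z$ is a cycle of degree $e$ with coefficients in $I_{i+1}$, then $ez=\iota(dz)$, and $dz$ has coefficients in $I_i$. Hence every bar with $p\nmid e$ has the form $[i,i]$. Two bars $[i,i]$ and $[j,j]$ form a pair of type $\varepsilon$ exactly when $i+j=n+1-\varepsilon$. Now apply Theorem \ref{betti} and \eqref{bounds}.
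\end{proof}

\begin{corollary}\label{often}
Over any field, $\depth R/Q_m=\dd_m$ for infinitely many $m$.
\end{corollary}

\begin{proof}
Let $\dd=\liminf\dd_m$, and take $n\gg0$ with $\dd_n=\dd$. The minimum defining $\dd_n$ is not attained with $i+j=n$, because otherwise $\dd_{n-1}<\dd$. So there are bars $\alpha=[a,b]\ni i$ and $\beta=[c,d]\ni j$ of positive homological degree with $i+j=n+1$ and $\depth\alpha+\depth\beta=\dd$. Put $m=a+c-1$. Their restrictions to $[1,m]$ form a pair of type $0$ for $Q_m$, so $\depth R/Q_m\le\dd$.

The number $e(\alpha)$ is the degree of a syzygy of $A/I_a$, and it is at least the initial degree of $I_i$. The same holds for $\beta$. By Krull's intersection theorem the initial degrees of $I_i$ and $J_j$ tend to infinity with $i$ and $j$. Hence $m\to\infty$ as $n\to\infty$. For large $n$ we obtain $\dd\le\dd_m\le\depth R/Q_m\le\dd$.
\end{proof}

\section{Cover-free families of monomials}\label{sect_codes}

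From now on $\chara(k)=p>0$. We fix an integer $n\ge2$ and a power $q\ge n$ of $p$, and we put
$$t=2nq,\qquad h=2n^2t.$$
We write $\fa^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $\fa$.

Both constructions rest on the following observation. Suppose that an ideal contains $g-f_1\cdots f_n$ and $f_1^q,\dots,f_n^q$. Then its $n$-th power contains
$$g^q=(g-f_1\cdots f_n)^q+f_1^q\cdots f_n^q,$$
although the ideal itself need not contain $g^{q-1}$. We want to do this for many elements $g$ at once while using few new variables. The next lemma, which is the construction of \cite{KS}, makes this possible.

\begin{lemma}\label{code}
Let $\ell\ge h$ be a prime and $U$ a polynomial ring in $h\ell$ variables. There are $\ell^{2n}$ squarefree monomials $f_j=f_{j,1}\cdots f_{j,n}$ in $U$, with $\deg f_{j,i}=h/n$, that have the following property:
\begin{equation}\label{cover}
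\text{if $|\alpha|\le t$ and $f_{j,i}^e$ divides $f^\alpha=\prod\nolimits_jf_j^{\alpha_j}$, then $\alpha_j\ge e$.}
\end{equation}
\end{lemma}

\begin{proof}
Choose disjoint subsets $X_1,\dots,X_n$ of $\mathbb F_\ell$, each of size $2nt$. Label the variables $u_{\xi,\zeta}$ with $\xi\in\bigcup X_i$ and $\zeta\in\mathbb F_\ell$. For a polynomial $j$ over $\mathbb F_\ell$ of degree less than $2n$, put $f_{j,i}=\prod_{\xi\in X_i}u_{\xi,j(\xi)}$. Two distinct polynomials agree at fewer than $2n$ points. So the factors of $f^\alpha$ other than $f_j$ involve fewer than $2nt$ variables of $f_{j,i}$. Hence some variable of $f_{j,i}$ has exponent exactly $\alpha_j$ in $f^\alpha$.
\end{proof}

Property \eqref{cover} passes to subfamilies and to unions of families in disjoint sets of variables. Given a family satisfying \eqref{cover}, let $\MM$ be the ideal generated by all $f_{j,i}^q$. Then $f_j^q\in\MM^n$. Moreover, for $|\alpha|\le t$:
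\begin{enumerate}[\quad\rm(a)]
\item the monomials $f^\alpha$ are pairwise distinct;
\item $f_j$ divides $f^\alpha$ only if $\alpha_j\ge1$;
\item $f^\alpha\in\MM$ only if $\alpha_j\ge q$ for some $j$.
\end{enumerate}

\begin{lemma}\label{nonzero}
Let $\{f_j\}\subset U$ satisfy \eqref{cover}. Let $C$ be another polynomial ring, let $g_j\in C$ be monomials for $j$ in a subset $\Lambda$ of the indices, and let $\mu\in C$ be a monomial. Assume that whenever $g^\alpha$ divides $\mu$, we have $|\alpha|\le t$ and $\alpha_j<q$ for all $j$. Let $\fc\subset C\otimes_kU$ be a monomial ideal that contains none of the monomials $\mu_\alpha=(\mu/g^\alpha)f^\alpha$, where $g^\alpha\mid\mu$. Then
$$\mu\notin\fc+\MM+(g_j-f_j\mid j\in\Lambda).$$
\end{lemma}

\begin{proof}
Let $\lambda(F)$ be the sum of the coefficients of the monomials $\mu_\alpha$ in $F$. Then $\lambda(\mu)=1$ and $\lambda(\fc)=0$. By (c), also $\lambda(\MM)=0$.

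Let $\eta$ be a monomial, and let $e_j$ denote a unit vector. If $\eta g_j=\mu_\alpha$, then $g^{\alpha+e_j}$ divides $\mu$ and $\eta f_j=\mu_{\alpha+e_j}$. Conversely, if $\eta f_j=\mu_\alpha$, then $\alpha_j\ge1$ by (b), and $\eta g_j=\mu_{\alpha-e_j}$. Hence $\lambda(\eta(g_j-f_j))=0$.
\end{proof}

\section{Conormal modules of symbolic powers}\label{sect_symbolic}

The goal of this section is an ideal $J$ such that the rings $B/J^{(i)}$, $i\le n$, have depth one, while the quotients of consecutive symbolic powers in this range are Cohen-Macaulay. It will be the intersection of two ideals $J'$ and $J''$ with $J'^{(n)}+J''^{(n)}=J'+J''$.

Let $\ell\ge h$ be a prime with $2^\ell\ge\ell^{2n}$, and put $c=\ell^2$. Set
$$C=k[x_1,\dots,x_c],\qquad K=\big((x_1,\dots,x_c)^n\big)^{[q]},\qquad P=C\otimes_kU[z_1,\dots,z_\ell,v],$$
with $U$ as in Lemma \ref{code}. We denote the variables of $U$ by $u$. The variables $u,z,v$ are called \emph{auxiliary}, and their number is $s=(h+1)\ell+1$. We grade $P$ by
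$$\deg x_i=1,\qquad\deg u=nq,\qquad\deg z_i=\deg v=hnq-n.$$
The top degree of $C/K$ is $\sigma=q(n-1)+(q-1)c$.

\begin{lemma}\label{gadget}
There is a homogeneous ideal $L\subset P$, all of whose associated primes have dimension one, such that
\begin{enumerate}[\quad\rm(i)]
\item $L\subseteq KP+(u,z,v)$,
\item $L^{(n)}$ contains $\fb:=KP+\big(u^{n(t+1)}\mid u\text{ a variable of }U\big)+\big(z_i^n(z_i-v)^n\mid 1\le i\le\ell\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ run over the vectors in $\mathbb N^c$ with $|\nu|=n-1$, and put $\fc_\nu=(x_i^{q(\nu_i+1)}\mid 1\le i\le c)$. Then $K=\bigcap_\nu\fc_\nu$. Choose distinct points $\pi_\nu\in\{0,1\}^\ell$.

There are at most $\ell^{2n}$ monomials of degree $n$ in $C$, so we can label them $g_j$ by distinct indices from Lemma \ref{code}. Let $\Lambda_\nu$ be the set of those $j$ for which $g_j$ involves a variable $x_i$ with $\nu_i>0$. Define
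$$\fa_\nu=\fc_\nu+\MM+(u^{t+1}\mid u\text{ a variable of }U)+(vg_j-f_j\mid j\in\Lambda_\nu)+(z-\pi_\nu v).$$
This ideal is homogeneous. Its radical is the one-dimensional prime $\pp_\nu=(x,u,z-\pi_\nu v)$, and these primes are distinct. So $\fa_\nu^i:v^\infty$ is the $\pp_\nu$-primary component of $\fa_\nu^i$. Put $L=\bigcap_\nu(\fa_\nu:v^\infty)$. Then
$$L^{(i)}=\bigcap_\nu(\fa_\nu^i:v^\infty).$$

(ii) If $j\in\Lambda_\nu$, then $v^qg_j^q=(vg_j-f_j)^q+f_j^q\in\fa_\nu^n$. If $j\notin\Lambda_\nu$, then $g_j^q\in\fc_\nu^n$. Hence $K\subseteq L^{(n)}$. The other generators of $\fb$ are $n$-th powers of elements lying in every $\fa_\nu$.

(i) The socle of $C/\fc_\nu$ is spanned by $\mu=\prod_ix_i^{q\nu_i+q-1}$. Suppose that $g^\alpha$ divides $\mu$, with $\alpha$ supported in $\Lambda_\nu$. Each factor $g_j$ involves a variable $x_i$ with $\nu_i>0$, so
$$|\alpha|\le\sum_{\nu_i>0}(q\nu_i+q-1)\le t.$$
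Also $\alpha_j<q$, since otherwise $g_j$ would divide $x^\nu$, which has degree $n-1$. The ideal $\fc_\nu+(u^{t+1})$ contains no $\mu_\alpha$, because the $f_j$ are squarefree.

Setting $v=1$ and $z=\pi_\nu$, we deduce from Lemma \ref{nonzero} that $\mu\notin\fa_\nu:v^\infty$. Thus $(\fa_\nu:v^\infty)\cap C=\fc_\nu$, and so $L\cap C=K$. Finally, $L$ is also homogeneous for the grading in which $x$, $u$, $z$, $v$ have degrees $0$, $1$, $h$, $h$. Therefore $L\subseteq(L\cap C)P+(u,z,v)$.
\end{proof}

We now take two copies of $L$, and let the variables $x$ of each copy supply the auxiliary variables of the other.

\begin{theorem}\label{symbolic}
For every $N\ge1$ there is an unmixed homogeneous ideal $J$ in a standard graded polynomial ring $B$ over $k$ such that
\begin{enumerate}[\quad\rm(i)]
\item $\depth B/J^{(i)}=1$ for $1\le i\le n$,
\item $J^{(i)}/J^{(i+1)}$ is Cohen-Macaulay of dimension at least $N$ for $1\le i<n$,
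\item $\reg J^{(i)}/J^{(i+1)}\le\reg B/J^{(i+1)}-N$ for $1\le i<n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\ell$ so large that $D:=c-s+1\ge\max\{N,2\}$. Let $B=k[x_1,\dots,x_c,y_1,\dots,y_c]$. Map $P$ to $B$ by fixing the $x_i$ and sending the $i$-th auxiliary variable, of degree $e_i$ say, to $y_i^{e_i}$. This makes $B$ a graded free $P$-module. Put $J'=LB$ and $K'=KB$. Define $J''$ and $K''$ by interchanging $x$ and $y$, and let
$$J=J'\cap J''.$$

Each $P/L^{(i)}$ is Cohen-Macaulay of dimension one. By flatness, $B/L^{(i)}B$ is Cohen-Macaulay of dimension $D$, and its associated primes lie over minimal primes of $L$. Localizing at these primes gives $J'^{(i)}=L^{(i)}B$. The minimal primes of $J'$ contain $(x)$, and those of $J''$ contain $(y)$, so none of them is common to both. Hence $J$ is unmixed and $J^{(i)}=J'^{(i)}\cap J''^{(i)}$.

Since $e_i\ge nq$, the auxiliary variables are mapped into $K''$. So Lemma \ref{gadget} gives, for $1\le i\le n$,
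$$K'+K''\subseteq J'^{(i)}+J''^{(i)}\subseteq J'+J''\subseteq K'+K''.$$
We obtain exact sequences
\begin{equation}\label{MV}
0\to B/J^{(i)}\to B/J'^{(i)}\oplus B/J''^{(i)}\to B/(K'+K'')\to0\qquad(1\le i\le n),
\end{equation}
whose last term does not depend on $i$. This term has finite length and top degree $2\sigma$. Since $D\ge2$, it equals $H^1_\mm(B/J^{(i)})$, where $\mm=(x,y)$. This proves (i) and shows that $\reg B/J^{(i)}\ge2\sigma+1$.

Let $1\le i<n$. The snake lemma applied to \eqref{MV} yields
$$J^{(i)}/J^{(i+1)}\cong J'^{(i)}/J'^{(i+1)}\oplus J''^{(i)}/J''^{(i+1)}.$$
Each summand is the nonzero kernel of a surjection between Cohen-Macaulay modules of dimension $D$. This proves (ii).

The ring $B/\fb B$ is the tensor product of $C/K$ and a quotient of $k[y]$ by a regular sequence of $s-1$ forms. The degrees of these forms are bounded by a constant $\lambda$ that depends only on $n$ and $q$. So $B/\fb B$ is Cohen-Macaulay of dimension $D$, with regularity at most $\sigma+\lambda s$. Now $H_\mm^D(J'^{(i)}/J'^{(i+1)})$ is a submodule of $H^D_\mm(B/J'^{(i+1)})$, which is a quotient of $H^D_\mm(B/\fb B)$. Therefore $\reg J'^{(i)}/J'^{(i+1)}\le\sigma+\lambda s$, and the same holds for $J''$. It follows that
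$$\reg B/J^{(i+1)}-\reg J^{(i)}/J^{(i+1)}>\sigma-\lambda s\ge\ell^2-\lambda\big((h+1)\ell+1\big),$$
which exceeds $N$ for large $\ell$.
\end{proof}

\section{Conormal modules of ordinary powers}\label{sect_ordinary}

By Nakayama's lemma, the equality $J'^n+J''^n=J'+J''$ is impossible for nonzero proper homogeneous ideals. For ordinary powers we therefore use a different construction, in which the rings $B/J^i$ share the same submodule of finite length.

Put $\tau=th$, and fix a prime $\ell>\tau h$. Let $r$ be a multiple of $\tau$, which will be taken large. Take $r$ copies $U_1,\dots,U_r$ of the ring of Lemma \ref{code}, and keep the same $\ell^2$ monomials $f_j$ in each copy. Index those in $U_\kappa$ by a set $\Lambda_\kappa$, and let $\Lambda$ be the disjoint union of these sets. Set
$$B=k[x_j\mid j\in\Lambda],\qquad W=k[w_1,\dots,w_h],\qquad P=B\otimes_kW\otimes_kU_1\otimes_k\cdots\otimes_kU_r.$$
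Let $\mm$ be the maximal homogeneous ideal of $B$.

The variables of $W$ and of the $U_\kappa$ are called \emph{auxiliary}. There are $s=h+rh\ell$ of them, and we denote by $\nn$ the ideal they generate. We grade $P$ by giving degree $1$ to the $x_j$, degree $q$ to $w_1$, and degree $q+1$ to all other auxiliary variables. We also use the grading by \emph{weight}, in which the $x_j$ have weight $0$ and the auxiliary variables have weight $1$. A subscript $d$ denotes the component of weight $d$.

Put $w=w_1\cdots w_h$ and $\gamma_j=x_jw-f_j$, and define
$$\Gamma=(\gamma_j\mid j\in\Lambda),\qquad H=\Gamma+\MM+\nn^{qh+1},\qquad M_i=P/\big(H^i+(w^q)\big).$$
The ideal $H$ is homogeneous for both gradings, and
\begin{equation}\label{frob}
x_j^qw^q=\gamma_j^q+f_j^q.
\end{equation}

\begin{lemma}\label{colon}
$\mm^{[q]}P\subseteq H^n:w^q\subseteq H:w^q\subseteq\mm^{[q]}P+\nn$.
\end{lemma}

\begin{proof}
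The first inclusion follows from \eqref{frob}. Apply Lemma \ref{nonzero} with $C=B\otimes_kW$, $g_j=x_jw$, $\mu=w^q\prod_jx_j^{q-1}$ and $\fc=\nn^{qh+1}$. Its hypotheses hold because $q\le t$ and every $\mu_\alpha$ has weight $qh$. We get $\mu\notin H$. Since $\prod_jx_j^{q-1}$ spans the socle of $B/\mm^{[q]}$, it follows that $(H:w^q)\cap B=\mm^{[q]}$. This gives the last inclusion, because $H:w^q$ is graded by weight.
\end{proof}

The next lemma says that each summand of $M_i$ depends on only a few of the variables $x_j$. For $G\subseteq\{1,\dots,r\}$, put $\Lambda_G=\bigcup_{\kappa\in G}\Lambda_\kappa$ and $B_G=k[x_j\mid j\in\Lambda_G]$.

\begin{lemma}\label{sparse}
Let $1\le i\le n$. As a graded $B$-module, $M_i$ is a finite direct sum of modules $F\otimes_{B_G}B$, where $|G|<\tau$ and $F$ is a finitely generated graded $B_G$-module. Up to renaming the variables, the modules $F$ belong to a finite list that does not depend on $r$.
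\end{lemma}

\begin{proof}
Since $n(qh+1)\le\tau$, we have $\nn^\tau\subseteq H^n$. So it suffices to treat $(M_i)_d$ for a fixed $d<\tau$.

Each ideal $\Gamma^a\MM^b$ is generated in a single weight. Its product with a power of $\nn$ therefore agrees in weight $d$ either with $\Gamma^a\MM^b$ or with zero. Also $\Gamma^n\subseteq H^i$. Hence $(M_i)_d=P_d/\fa_d$, where
$$\fa=(w^q)+\Gamma^n+\sum_{(a,b)\in\Sigma}\Gamma^a\MM^b$$
for a set $\Sigma$ determined by $i$ and $d$. Each summand of $\fa$ has the form $\Gamma^a\fb$, where $\fb$ is $(w^q)$, $P$ or a power of $\MM$.

Let $E_G$ be the span of those monomials of $B_G\otimes W\otimes\bigotimes_{\kappa\in G}U_\kappa$ whose factor in $U_\kappa$ is not of the form $f^\alpha$, for every $\kappa\in G$. Such monomials have weight at least $|G|$, so only sets with $|G|<\tau$ occur below. In weights less than $\tau=th$ we can use the properties (a), (b), (c) of Section \ref{sect_codes}.

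The space $E_G$ is a $B_G\otimes W$-module. By (b), in this range it is also closed under multiplication by $f_j$, and hence by $\gamma_j$, for $j\in\Lambda_G$. By (a), every monomial of $P$ of weight $d$ is uniquely a product $x^\epsilon f^\delta\mu$, where $\mu$ is a monomial of some $E_G$ and the vectors $\epsilon,\delta$ are supported outside $\Lambda_G$. The substitution $f_j=x_jw-\gamma_j$ is triangular, so
\begin{equation}\label{decomp}
P_d=\bigoplus_{G,\delta}\gamma^\delta\,(E_G)_{d-h|\delta|}\otimes_{B_G}B,
\end{equation}
where $\delta$ is supported outside $\Lambda_G$.

The $B$-module $\fa_d$ is generated by the products $\gamma^\alpha f^\delta\mu$ of weight $d$, with $\delta$ and $\mu$ as above, such that $|\alpha|\ge a$ and $f^\delta\mu\in\fb$ for some summand $\Gamma^a\fb$. We claim that the products with $\mu\in\fb$ suffice. This is clear if $\fb$ is $(w^q)$ or $P$. Let $\fb=\MM^b$. If $f^\delta\notin\MM$, then $\mu\in\MM^b$, because $f^\delta$ and $\mu$ involve different rings $U_\kappa$. If $f^\delta\in\MM$, then some $f_j^q$ divides $f^\delta$ by (c). In that case the product lies in $(w^q)+\Gamma^n$ by \eqref{frob}, and it is redundant. This proves the claim.

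Since $E_G\cap\fb$ is closed under multiplication by $w$, we may now replace $f^\delta$ by $\gamma^\delta$ in these generators. We then move the factors of $\gamma^\alpha$ with indices outside $\Lambda_G$ into $\gamma^\delta$. This gives
$$\fa_d=\bigoplus_{G,\delta}\gamma^\delta\,E'_{G,\delta}\otimes_{B_G}B.$$
Here $E'_{G,\delta}$ is the $B_G$-submodule of $(E_G)_{d-h|\delta|}$ generated by the products $\gamma^\alpha\mu$ of that weight such that $\alpha$ is supported in $\Lambda_G$, $\mu\in E_G\cap\fb$ and $|\alpha|+|\delta|\ge a$ for some summand $\Gamma^a\fb$.

Comparing with \eqref{decomp}, we obtain the required decomposition. The summands, including their degree shifts, depend up to renaming only on $i$, $d$, $|G|$ and $|\delta|$.
\end{proof}

It remains to eliminate the auxiliary variables.

\begin{theorem}\label{ordinary}
For every $N\ge1$ there is a nonzero homogeneous ideal $J\subseteq\mm^2$ in a standard graded polynomial ring $(B,\mm)$ over $k$ such that
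\begin{enumerate}[\quad\rm(i)]
\item $J^n:\mm\not\subseteq J$, and hence $\depth B/J^i=0$ for $1\le i\le n$,
\item $\depth J^i/J^{i+1}\ge N$ for $1\le i<n$,
\item $\reg J^i/J^{i+1}\le\reg B/J^{i+1}-N$ for $1\le i<n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Divide $\{1,\dots,r\}$ into $r/\tau$ groups of size $\tau$. For each group and each $1\le a\le\ell^2$, add up the $a$-th variables of the sets $\{x_j\mid j\in\Lambda_\kappa\}$ with $\kappa$ in the group. This gives $r\ell^2/\tau$ linear forms $y_1,y_2,\dots$ in $B$. A set $G$ with $|G|<\tau$ omits an element of every group, so these forms are linearly independent modulo the variables of $B_G$. By Lemma \ref{sparse}, they form a regular sequence on the $B$-module $M_i$ for $1\le i\le n$. The same lemma gives $\reg M_i\le\rho$ for a constant $\rho$ independent of $r$.

Since $\ell>\tau h$, the number
$$D:=r\ell^2/\tau-s=(r/\tau)\,\ell\,(\ell-\tau h)-h$$
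tends to infinity with $r$. Choose $r$ with $D\ge N$. Let $v_1,\dots,v_s$ be the auxiliary variables, and let $e_a\in\{q,q+1\}$ be the degree of $v_a$. Define a graded homomorphism of $B$-algebras and an ideal of $B$ by
$$\psi:P\to B,\quad\psi(v_a)=y_a^{e_a},\qquad J=\psi(H).$$
Note that $J\subseteq\psi(\nn)\subseteq\mm^{[q]}$.

The kernel of $\psi$ is generated by the regular sequence of elements $\theta_a=v_a-y_a^{e_a}$. The $v_a$ act nilpotently on $M_i$. So the ideals $(\theta_1,\dots,\theta_s)$ and $(y_1,\dots,y_s)$ have the same grade on $M_i$, namely $s$. Thus $\theta_1,\dots,\theta_s$ is a regular sequence on $M_i$. It follows that $\Tor_1^P(M_i,B)=0$, and that $\overline M_i=M_i\otimes_PB$ satisfies
\begin{equation}\label{Mbar}
\depth\overline M_i\ge D,\qquad\reg\overline M_i\le\rho+qs.
\end{equation}

By Lemma \ref{colon}, $\psi(H^i:w^q)=\mm^{[q]}$ for $1\le i\le n$. Tensoring the exact sequence
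$$0\to P/(H^i:w^q)\xrightarrow{\ w^q\ }P/H^i\to M_i\to0$$
with $B$, we obtain exact sequences
\begin{equation}\label{common}
0\to B/\mm^{[q]}\xrightarrow{\ \psi(w)^q\ }B/J^i\to\overline M_i\to0\qquad(1\le i\le n).
\end{equation}
Thus $\psi(w)^q\prod_jx_j^{q-1}$ lies in $J^n:\mm$ but not in $J$, which proves (i). This socle element also shows that $\reg B/J^i\ge(q-1)r\ell^2$.

The first term of \eqref{common} does not depend on $i$. So for $1\le i<n$ the snake lemma gives an exact sequence
$$0\to J^i/J^{i+1}\to\overline M_{i+1}\to\overline M_i\to0.$$
By \eqref{Mbar}, this proves (ii) and shows that $\reg J^i/J^{i+1}\le\rho+qs+1$. Finally,
$$(q-1)r\ell^2-qs=r\ell\big((q-1)\ell-qh\big)-qh$$
tends to infinity with $r$, because $\ell>2h$. So (iii) holds for large $r$.
\end{proof}

\begin{corollary}\label{golod}
Let $J$ be as in Theorem \ref{ordinary}, and let $2\le i\le n$.
\begin{enumerate}[\quad\rm(i)]
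\item The ideal $\mm$ is associated to $B/J^i$ but not to $J^{i-1}/J^i$.
\item If $J'\subset B'$ is a second copy of $J\subset B$, then $(B\otimes_kB')/(J+J')^i$ is not a Golod ring.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{ordinary}(i) and (ii). For (ii), choose a form $\omega\in(J^n:\mm)\setminus J$. Let $e$ generate the top exterior power in the Koszul complex of $B$, and let $\omega'$ and $e'$ be the copies over $B'$. Then $\omega e$ and $\omega'e'$ are Koszul cycles of positive degree modulo $(J+J')^i$. Their product has top homological degree, and it is nonzero because $\omega\omega'\notin J+J'$. So it is not a boundary. In a Golod ring all such products vanish in Koszul homology.
\end{proof}

\section{Failure of the formulas for depth and regularity}\label{sect_failure}

We shall pair the ideals of Theorems \ref{symbolic} and \ref{ordinary} with an ideal whose higher powers behave much better than the ideal itself. The following construction is a variation on \cite[Example 4.9]{HNTT}.

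\begin{lemma}\label{partner}
Let $r\ge2$, $e\ge1$ and $d=2r+2$. There is a homogeneous $(a,b)$-primary ideal $I$ in $A=k[a,b,z_1,\dots,z_r]$ such that
\begin{enumerate}[\quad\rm(i)]
\item $\depth A/I=1$ and $\reg A/I=(r-1)(e-1)+d$,
\item $I^{(i)}=I^i=(a,b)^{id}$ for all $i\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fa$ be generated by $a^d$, $b^d$ and the monomials $a^ib^{d-i}$ with $i$ odd. The remaining monomials of degree $d$ in $a,b$ are $\mu_i=a^{2i}b^{d-2i}$ for $1\le i\le r$. Put
$$I=\fa+(z_i^e\mu_j-z_j^e\mu_i\mid1\le i<j\le r).$$
Every integer in $[0,2d]$ is a sum of two elements of $\{0,d\}\cup\{1,3,\dots,d-1\}$. So $\fa^2=(a,b)^{2d}$, and then $\fa^i=(a,b)^{id}$ for all $i\ge2$. Since $\fa\subseteq I\subseteq(a,b)^d$, we get (ii).

We also have $(a,b)^{d+1}\subseteq\fa$. Hence, as a $k[z]$-module, $A/I$ is the direct sum of a free module generated in degrees less than $d$ and the ideal $(z_1^e,\dots,z_r^e)$, shifted so that it is generated in degree $d$. This module is torsion-free, so $I$ is primary. The Koszul resolution of $(z_1^e,\dots,z_r^e)$ gives (i).
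\end{proof}

\begin{theorem}\label{main}
Let $k$ be a field of positive characteristic, and let $n\ge2$ and $N\ge1$.
\begin{enumerate}[\quad\rm(i)]
\item There are unmixed homogeneous ideals $I\subset A$ and $J\subset B$ such that, for all $2\le m\le n$,
$$\depth R/(I+J)^{(m)}\ge\dd_m+N,\qquad\reg R/(I+J)^{(m)}\le\rr_m-N,$$
where $\dd_m$ and $\rr_m$ are formed with the symbolic powers.
\item There are homogeneous ideals $I\subset A$ and $J\subset B$ such that, for all $2\le m\le n$,
$$\depth R/(I+J)^m\ge\dd_m+N,\qquad\reg R/(I+J)^m\le\rr_m-N,$$
where $\dd_m$ and $\rr_m$ are formed with the ordinary powers.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $J$ from Theorem \ref{symbolic} in case (i) and from Theorem \ref{ordinary} in case (ii), with $N+1$ in place of $N$. Let $J_j$ denote its symbolic or ordinary powers, respectively. Take $I$ from Lemma \ref{partner} with $r=N+2$. Its symbolic and ordinary powers agree, and we denote them by $I_i$. Let $2\le m\le n$. By definition,
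$$\dd_m\le\depth A/I+\depth B/J_m\le2,\qquad\rr_m\ge\reg A/I+\reg B/J_m.$$

Now apply the inequalities of Corollary \ref{onesided} to $Q_m$. In the bound for the depth, the term with $i=1$ is $1+\depth J_{m-1}/J_m\ge N+2$. The terms with $i\ge2$ are at least $\depth A/I_i=N+2$. Hence $\depth R/Q_m\ge\dd_m+N$.

In the bound for the regularity, the terms with $i\ge2$ do not depend on $e$, while the term with $i=1$ tends to infinity with $e$. So if $e$ is large, then for all $m$ in our range
$$\reg R/Q_m\le\reg A/I+\reg J_{m-1}/J_m\le\reg A/I+\reg B/J_m-N\le\rr_m-N.\qedhere$$
\end{proof}

\begin{remark}
No other formula in the depths of the individual symbolic powers can be valid in positive characteristic. Indeed, replace $J$ in Theorem \ref{main}(i) by $J^*=(x_1,x_2)\cap(y_1,y_2)\subset k[x_1,x_2,y_1,y_2]$. The quotients by its symbolic powers have depth one, as do the rings $B/J^{(j)}$ for $j\le n$. But $J^*$ is monomial, so Corollary \ref{onesided}, with the two ideals interchanged, shows that the quotient by $(I+J^*)^{(2)}$ has depth at most $2$. The quotient by $(I+J)^{(2)}$ has depth at least $N+2$.
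\end{remark}

The ideals in Theorem \ref{main} are not radical. We do not know whether the bounds \eqref{bounds} are always attained for the symbolic powers of radical ideals in positive characteristic.

\end{document}
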